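\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{defin}[teo]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ser}[1]{\langle #1\rangle}

\begin{document}

\title{Integral Homology of Loop Spaces of Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=U/K$ be a compact symmetric space. Up to homotopy, its loop space $\Omega X$ is a real flag manifold of affine type. Its $\Z_2$-homology was found by Bott and Samelson [1958], and its cellular boundary operator has coefficients $0$ or $\pm2$. We determine the integral homology of $\Omega X$ for every $X$. We prove that each nonzero torsion class has order two, and we give closed formulas for the number of summands $\Z$ and $\Z_2$ in each degree. This is the counterpart, for all symmetric spaces, of Bott's theorem on the loop space of a Lie group. In particular there is no odd torsion, even at the primes where $U$ has torsion.
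\end{abstract}

\maketitle

\section*{Introduction}

Let $X=U/K$ be a simply connected compact symmetric space and let $\Omega X$ be its space of based loops. By a theorem of Quillen (see Mitchell \cite{Mit88}), $\Omega X$ has the homotopy type of a flag manifold of a real loop group. Like a real flag manifold of finite dimension, it is a union of Schubert cells,
\[
\Omega X\simeq\bigcup_{w\in\widetilde{\mathcal W}/\mathcal W}\mathcal S_w ,
\]
where $\mathcal W$ and $\widetilde{\mathcal W}$ are the finite and the affine Weyl groups of $X$. The cellular boundary operator $\partial$ has coefficients $0$ or $\pm2$, so the cells are a basis of the $\Z_2$-homology.

The purpose of this paper is to find the homology over the integers. Our main result, Theorem \ref{teomain}, says that \emph{for every $X$, all the torsion of $H_*(\Omega X;\Z)$ has order two}. More precisely,
\[
H_q(\Omega X;\Z)\cong\Z^{b_q}\oplus\Z_2^{\tau_q},\qquad
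\sum_q b_qt^q=P_0,\qquad \sum_q\tau_qt^q=\frac{P_2-P_0}{1+t},
\]
where $P_0$ and $P_2$ are the explicit products listed in Table \ref{tabmain}. It follows that every nonzero elementary divisor of $\partial$ equals $2$. It also follows that the homology is torsion free exactly when the positive restricted roots of odd multiplicity are pairwise orthogonal.

A matrix with entries $0$ and $\pm2$ can have any even elementary divisors, and the matrices of $\partial$ have unbounded size as soon as $X$ has rank two. So we do not try to diagonalize $\partial$. We determine the $\Z_2$-homology exactly and bound from above the homology with other finite coefficients, going through Cartan's classification. For Hermitian and quaternionic spaces the bounds come from the cohomology ring of a complex flag manifold. For real Grassmannians they come from a tower of fibrations.

The hardest cases are the spaces associated with the split real forms of $E_6$, $E_7$ and $E_8$. At the prime $2$ we identify $\partial/2$ with a Steenrod square of $\Omega U$. At an odd prime we have to know the exact divisibility of the map $H_*(\Omega K)\to H_*(\Omega U)$ on generators. We obtain it, for all odd primes at once, from the Chern character of a single representation of $U$. For $E_8$, the absence of odd torsion comes down to the denominators in the expansion
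\[
32\sinh x-2\sinh 2x+64\tanh\frac x2=60x-\frac{x^7}{14}-\frac{x^{11}}{2640}+\frac{x^{13}}{39312}+\cdots .
\]

The problem starts with Bott \cite{Bot56}, who proved that the loop space of a compact Lie group has no torsion. Bott and Samelson \cite{BS58} treated real flag manifolds and loop spaces of symmetric spaces together. They found the $\Z_2$-homology in general, and the integral homology when their cycles are orientable (see also Araki \cite{Ara62}). Kocherlakota \cite{Koc95} computed the incidence numbers for both families, up to sign. In finite dimension, Rabelo and San Martin \cite{RSM19} obtained these numbers from explicit characteristic maps, which also fix the signs; their paper is the starting point of this one. Lambert and Rabelo \cite{LR26} have since given an algorithm for the signs for split real forms. Hudson, Matszangosz and Wendt \cite{HMW24} proved that the torsion of the flag manifolds of $\mathrm{Sl}(n,\mathbb R)$ has order two.

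For loop spaces, the closest work is that of Kaji, Ohsita and Theriault \cite{KOT15}. They decompose $\Omega X$ at quasi-regular primes into spheres, sphere bundles over spheres and their loop spaces, which excludes $p$-torsion for the primes they treat. These primes are large with respect to $U$ and do not include its torsion primes. Individual classical families have also been studied in depth, for instance by Crabb and Mitchell \cite{CM88}. Our arguments for the classical series use standard tools, and several of those cases are surely familiar to specialists. We know of no earlier determination of the integral homology for all $X$. Among the published computations that we use, the main ones are those of Duan and Zhao \cite{DZ10} on complex flag manifolds and of Kono and Kozima \cite{KK89} on loop groups.

Section \ref{seccells} recalls the cell structure and gives the criteria that we use to control torsion. Sections \ref{secherm}, \ref{secgrass} and \ref{secsplit} treat, in this order, the Hermitian and quaternionic spaces, the real Grassmannians and the remaining split real forms. The main theorem and some examples are in Section \ref{sechom}.

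\subsection*{Notation}

Throughout, $U$ is a simply connected compact Lie group, $K$ is the fixed point group of an involution $\sigma$ of $U$, and $X=U/K$. Every simply connected compact symmetric space is a product of irreducible spaces of this form. An irreducible space is either a simple Lie group or of one of the types
\[
\mathrm{AI,\ AII,\ AIII,\ BDI,\ CI,\ CII,\ DIII,\ EI,\dots,EIX,\ FI,\ FII,\ G}.
\]
We refer to Helgason \cite{Hel78}, Chapter X, for this list and for the multiplicities of the restricted roots. We call $X$ \emph{split} if its rank equals that of $U$, that is, if the dual noncompact real form is split.

The \emph{degrees} of a compact connected Lie group are the degrees $d$ of its basic invariant polynomials. Its \emph{exponents} are the numbers $d-1$.

We write $\Z_m=\Z/m\Z$, and $\Z_{(p)}$ for the integers localized at a prime $p$. All spaces have finitely generated homology in each degree. The Poincar\'e series of a space $Y$ over $\Q$ and over $\Z_p$ are $P_0(Y)$ and $P_p(Y)$. Series are compared coefficient by coefficient, so that $P_0(Y)\le P_p(Y)$. We abbreviate
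\[
[a_1,\dots,a_k]=\prod_{i=1}^k(1+t^{a_i}),\qquad
\ser{a_1,\dots,a_k}=\prod_{i=1}^k\frac1{1-t^{a_i}} .
\]
Note that $\ser a=[a]\ser{2a}$.

\begin{defin}
A space, or a complex of finitely generated free abelian groups, is \emph{elementary} if the torsion of its integral homology is annihilated by $2$.
\end{defin}

\noindent\textbf{Example:} The loop space of a homogeneous space need not be elementary, even if the isotropy representation is irreducible. For the Berger space $Y=\Sp(2)/\SU(2)$ we have $H_2(\Omega Y;\Z)=\pi_3(Y)=\Z_{10}$.

\section{Schubert cells in loop spaces}\label{seccells}

\subsection{The cell structure}

The group $\widetilde{\mathcal W}$ is generated by the reflections in the walls of an alcove in a maximal flat of $X$. The multiplicity of a wall is the sum of the multiplicities of the positive restricted roots that are singular along it.

\begin{prop}[\cite{BS58}, \cite{Mit88}]\label{propcells}
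The space $\Omega X$ is homotopy equivalent to a CW complex with one cell $\mathcal S_w$ for each $w\in\widetilde{\mathcal W}$ of minimal length in $w\mathcal W$. If $w=r_1\cdots r_n$ is a reduced expression, then $\dim\mathcal S_w$ is the sum of the multiplicities of the walls of $r_1,\dots,r_n$. The cells in the boundary of $\mathcal S_w$ are given by reduced subwords. The boundary operator $\partial$ vanishes modulo $2$.
\end{prop}

If every multiplicity is at least $2$, then incident cells differ in dimension by at least $2$, and so $\partial=0$. This gives the following known result.

\begin{coro}\label{cormult}
If $X$ is a Lie group, or is of type $\mathrm{AII}$, $\mathrm{CII}$, $\mathrm{EIV}$ or $\mathrm{FII}$, then $H_*(\Omega X;\Z)$ is torsion free.
\end{coro}

In general, the reduction of $\partial/2$ modulo $2$ is the Bockstein operator $\beta$ on $H_*(\Omega X;\Z_2)$. For split spaces it can be read off from the loop group. Let $\delta$ be the operator on $H_*(\Omega U;\Z_2)$ dual to $Sq^2$. Since there are no classes of odd degree, $\delta$ is a derivation of the Pontryagin ring and $\delta^2=0$.

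\begin{prop}\label{propsplit}
Let $X$ be split and let $e_1,\dots,e_l$ be the exponents of $U$. There are isomorphisms $H_q(\Omega X;\Z_2)\cong H_{2q}(\Omega U;\Z_2)$ that carry $\beta$ to $\delta$. In particular $P_2(\Omega X)=\ser{e_1,\dots,e_l}$.
\end{prop}

\begin{proof}
Consider the involution $\gamma(z)\mapsto\sigma(\gamma(\bar z))$ on the polynomial loops in $U$. By Jeffrey and Mare \cite{JM10}, it makes this model of $\Omega U$ a conjugation space in the sense of \cite{HHP05}, with fixed point set homotopy equivalent to $\Omega X$. A conjugation space has a degree halving isomorphism from its $\Z_2$-cohomology to that of its fixed point set. By Franz and Puppe \cite{FP06}, this isomorphism carries $Sq^2$ to $Sq^1$. The last assertion follows from Bott's formula $P_2(\Omega U)=\ser{2e_1,\dots,2e_l}$.
\end{proof}

\subsection{Criteria for torsion of order two}

By the K\"unneth formula, a product of nonempty spaces is elementary if and only if its factors are. We also use the following criteria.

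\begin{lema}\label{lemcrit}
Let $Y$ be a space.
\begin{enumerate}
\item $Y$ is elementary if and only if $P_p(Y)=P_0(Y)$ for all odd $p$ and the homology of $(H_*(Y;\Z_2),\beta)$ has Poincar\'e series $P_0(Y)$.
\item Let $E$ be an elementary space or complex with $P_0(Y)=P_0(E)$ and $P_2(Y)=P_2(E)$. If $|H_q(Y;\Z_m)|\le|H_q(E;\Z_m)|$ for all $q$ and all $m\ge2$, then $Y$ is elementary.
\item Let $F\to Y\to B$ be a fibration such that $\pi_1(B)$ acts trivially on $F$ up to homotopy. Suppose that $F$ and $B$ are elementary and that $P_i(Y)=P_i(F)P_i(B)$ for $i=0,2$. Then $Y$ is elementary.
\end{enumerate}
\end{lema}

\begin{proof}
There is no $p$-torsion if and only if $P_p=P_0$. Let $h_q$ be the number of cyclic summands of order divisible by $4$ in the primary decomposition of $H_q(Y;\Z)$. The chain complex of $Y$ is equivalent to a sum of complexes $\Z$ and $\Z\xrightarrow{n}\Z$. Checking each summand, we see that the homology of $\beta$ in degree $q$ has dimension $\dim H_q(Y;\Q)+h_q+h_{q-1}$, which proves (1). In the same way,
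\[
\log_2|H_q(Y;\Z_4)|=\dim H_q(Y;\Q)+\dim H_q(Y;\Z_2)+h_q+h_{q-1}.
\]
So (2) follows by taking for $m$ the odd primes and the number $4$. For (3), apply (2) with $E=F\times B$; the Serre spectral sequence gives the required inequalities.
\end{proof}

\section{Hermitian and quaternionic spaces}\label{secherm}

\subsection{Complete intersections}

Let $Z$ be a simply connected finite complex with torsion free cohomology ring
\begin{equation}\label{eqci}
H^*(Z;\Z)=\Z[y_1,\dots,y_k]/(r_1,\dots,r_k),\qquad \deg y_i=2\mu_i,\quad\deg r_i=2\nu_i .
\end{equation}
Suppose that, for some $s\ge0$, the linear part of $r_i$ is $\pm2y_i$ when $i\le s$ and is zero when $i>s$.

\begin{prop}\label{propci}
Under these assumptions,
\begin{equation}\label{eqbound}
P_0(\Omega Z)=\prod_{i>s}[2\mu_i-1]\ser{2\nu_i-2},\qquad
P_2(\Omega Z)\le\prod_{i=1}^k[2\mu_i-1]\ser{2\nu_i-2}.
\end{equation}
If equality holds in the second formula, then $\Omega Z$ is elementary. Equality holds if $s=0$, and it holds if $2\nu_j-1>\mu_i$ for all $i$ and $j$.
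\end{prop}

\begin{proof}
Over $\Q$ we can eliminate $y_1,\dots,y_s$. What remains is a complete intersection whose relations have no linear terms. Hence the minimal model of $Z$ has generators in the degrees $2\mu_i$ and $2\nu_i-1$, $i>s$ (see \cite{FHT01}). This gives $P_0(\Omega Z)$.

Both $(y_i)$ and $(r_i)$ are regular sequences. So Tate's resolution \cite{Tat57} shows that $\Tor_{H^*(Z;\Z_m)}(\Z_m,\Z_m)$ is the cohomology of $E\otimes\Z_m$, where
\[
E=\bigotimes_{i=1}^k\Lambda(u_i)\otimes\Gamma(v_i),\qquad
d\gamma_n(v_i)=\begin{cases}\pm2u_i\gamma_{n-1}(v_i),& i\le s,\\ 0,& i>s.\end{cases}
\]
Here $\Gamma(v_i)$ is a divided power algebra. The elements $u_i$ and $v_i$ have homological degrees $1$ and $2$, and total degrees $2\mu_i-1$ and $2\nu_i-2$. Each factor of $E$ is elementary, hence so is $E$. The series $P_0(E)$ and $P_2(E)$ are the two products in \eqref{eqbound}.

Since $H^*(Z;\Z_m)$ is free over $\Z_m$, there is an Eilenberg--Moore spectral sequence from this $\Tor$ to $H^*(\Omega Z;\Z_m)$. It gives $|H^q(\Omega Z;\Z_m)|\le|H^q(E\otimes\Z_m)|$, and in particular the inequality in \eqref{eqbound}. If equality holds there, then Lemma \ref{lemcrit}(2), applied to the dual complex of $E$, shows that $\Omega Z$ is elementary.

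If $s=0$ the two products coincide, and equality follows from $P_0\le P_2$.

For the last case take $m=2$. The spectral sequence is then one of Hopf algebras (see \cite{Kan88}), and we must show that it collapses. Otherwise, take an element of lowest total degree on which the first nonzero differential does not vanish. This element is indecomposable and its image is primitive. The classes $u_i$ and $v_j$ are permanent cycles because of their homological degree. So the element has the total degree of some $\gamma_{2^n}(v_j)$ with $n\ge1$, and its image has odd total degree at least $4\nu_j-3$.

On the other hand, the Ext algebra of a complete intersection is generated in homological degrees $1$ and $2$ (Sj\"odin \cite{Sjo76}). Dually, a primitive element of odd degree is a combination of the $u_i$. Hence $4\nu_j-3\le2\mu_i-1$ for some $i$ and $j$, contrary to the hypothesis.
\end{proof}

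\subsection{Hermitian spaces}

The complex quadrics are real Grassmannians and are left to Section \ref{secgrass}.

\begin{prop}\label{propherm}
If $X$ is of type $\mathrm{AIII}$, $\mathrm{DIII}$, $\mathrm{EIII}$ or $\mathrm{EVII}$, then $H_*(\Omega X;\Z)$ is torsion free. If $X$ is of type $\mathrm{CI}$, then $\Omega X$ is elementary.
\end{prop}

\begin{proof}
We use the following presentations of $H^*(X;\Z)$ (see \cite{MT91} for the classical spaces and \cite{DZ10} for the exceptional ones).
\begin{itemize}
\item For the Grassmannian of $k$-planes in $\C^{k+l}$, $k\le l$, we have $\mu=(1,\dots,k)$ and $\nu=(l+1,\dots,l+k)$.
\item For $\SO(2n)/\mathrm U(n)$ there are generators $y_j$ of degree $2j$ and relations
\[
y_j^2-2y_{j-1}y_{j+1}+\cdots+(-1)^jy_{2j},\qquad 1\le j<n,
\]
where $y_i=0$ for $i\ge n$. After eliminating the $y_{2j}$, the $\mu_i$ are the odd numbers less than $n$, and the $\nu_i$ are the numbers $2j$ with $n/2\le j<n$.
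\item For EIII, $\mu=(1,4)$ and $\nu=(9,12)$. For EVII, $\mu=(1,5,9)$ and $\nu=(10,14,18)$.
\end{itemize}
In these cases no relation has the degree of a generator, so $s=0$. By Proposition \ref{propci}, $\Omega X$ is elementary and $P_2=P_0$. Hence there is no torsion.

For $X=\Sp(n)/\mathrm U(n)$ the generators are the Chern classes $y_1,\dots,y_n$. The relations are
\[
y_j^2+2\sum_{i=1}^j(-1)^iy_{j-i}y_{j+i},\qquad 1\le j\le n,
\]
with $y_0=1$ and $y_i=0$ for $i>n$. Their linear parts are $\pm2y_{2j}$, so Proposition \ref{propci} applies after reordering. The bound in \eqref{eqbound} is
\[
\prod_{j=1}^n[2j-1]\ser{4j-2}=\ser{1,3,\dots,2n-1}.
\]
Since $X$ is split, Proposition \ref{propsplit} shows that the bound is attained.
\end{proof}

\subsection{Quaternionic spaces}

Let $X$ be of type FI, EII, EVI or EIX. Then $K=H\cdot\Sp(1)$, where $H$ is simple and simply connected and $H\cap\Sp(1)=\{\pm1\}$. The twistor space $Z=U/(H\cdot S^1)$ is a complex flag manifold. Duan and Zhao \cite{DZ10} proved that $H^*(Z;\Z)$ has a presentation \eqref{eqci} with the degrees listed below. In their presentation, a relation that has the same degree as a generator $y$ has linear part $2y$.
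\[
\begin{array}{|c|c|c|c|c|}\hline
X&U&H&\mu&\nu\\ \hline
\mathrm{FI}&F_4&\Sp(3)&1,3,4,6&3,6,8,12\\
\mathrm{EII}&E_6&\SU(6)&1,3,4,6&6,8,9,12\\
\mathrm{EVI}&E_7&\Spin(12)&1,4,6,9&9,12,14,18\\
\mathrm{EIX}&E_8&E_7&1,6,10,15&15,20,24,30\\ \hline
\end{array}
\]

\begin{prop}\label{propquat}
For these four spaces $\Omega X$ is elementary, and
\[
[1]\,P_0(\Omega X)=[3]\,P_0(\Omega Z),\qquad P_2(\Omega X)=[2]\,P_2(\Omega Z),
\]
where $P_0(\Omega Z)$ and $P_2(\Omega Z)$ are the two products in \eqref{eqbound}.
\end{prop}

\begin{proof}
The group $H$ contains the subgroup $\SU(2)$ of a long root, which generates $\pi_3(U)$. Hence $Y=U/H$ is $3$-connected. There are principal bundles $\SO(3)\to Y\to X$ and $S^1\to Y\to Z$. Their fibers have dimension at most $3$, so the fiber inclusions are null homotopic. Therefore
\[
\Omega X\simeq\SO(3)\times\Omega Y,\qquad \Omega Z\simeq S^1\times\Omega Y .
\]
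This gives the two formulas. As $\SO(3)$ is elementary, it remains by Proposition \ref{propci} to check that equality holds in \eqref{eqbound}.

For EII, EVI and EIX we have $2\nu_j-1>\mu_i$ for all $i$ and $j$. The space FI is split, so that
\[
P_2(\Omega Z)=\ser{1,5,7,11}/[2]=[1,5,7,11]\ser{4,10,14,22},
\]
which is the bound in \eqref{eqbound}.
\end{proof}

\section{Real Grassmannians}\label{secgrass}

Let $X=\SO(k+l)/(\SO(k)\times\SO(l))$ with $1\le k\le l$. We assume $l\ge3$, since $l=2$ gives $S^2$ and $S^2\times S^2$, which are covered by Proposition \ref{propherm}. Let $V_j=\SO(l+j)/\SO(l)$ be the Stiefel manifold of $j$-frames in $\mathbb R^{l+j}$.

The fiber of the principal bundle $\SO(k)\to V_k\to X$ consists of frames of $\mathbb R^k$. Since $k\le l$, we can fix a $k$-frame $f_0$ orthogonal to $\mathbb R^k$. The homotopy $f\mapsto f\cos\theta+f_0\sin\theta$, $0\le\theta\le\pi/2$, contracts the fiber inside $V_k$. Hence
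\begin{equation}\label{eqgrass}
\Omega X\simeq\SO(k)\times\Omega V_k .
\end{equation}

\begin{lema}\label{lemstiefel}
If $1\le j\le l$, then $P_2(\Omega V_j)=\ser{l-1,l,\dots,l+j-2}$.
\end{lema}

\begin{proof}
The projection $V_j\to S^{l+j-1}$, with fiber $V_{j-1}$, is onto in $\Z_2$-homology (see \cite{MT91}). Since $V_j$ is $(l-1)$-connected, the homology suspension $H_{q-1}(\Omega V_j;\Z_2)\to H_q(V_j;\Z_2)$ is onto for $0<q\le2l-1$. Taking $q=l+j-1$, we see that the image of
\[
H_*(\Omega V_j;\Z_2)\to H_*(\Omega S^{l+j-1};\Z_2)
\]
contains the polynomial generator of the target. This map is a ring homomorphism, so it is onto. The Serre spectral sequence of the principal fibration $\Omega V_{j-1}\to\Omega V_j\to\Omega S^{l+j-1}$ is a module over the homology of the fiber, so it collapses. The lemma follows by induction on $j$.
\end{proof}

\begin{lema}\label{lemtangent}
Let $T_i=\SO(2i+1)/\SO(2i-1)$ with $i\ge2$. Then $\Omega T_i$ is elementary, $P_2(\Omega T_i)=\ser{2i-2,2i-1}$ and $P_0(\Omega T_i)=\ser{4i-2}$.
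\end{lema}

\begin{proof}
Away from $2$, the space $T_i$ is equivalent to $S^{4i-1}$. So $P_p=P_0=\ser{4i-2}$ for odd $p$.

By the proof of Lemma \ref{lemstiefel}, $H_*(\Omega T_i;\Z_2)$ has a basis of monomials $a^mb^n$, with $\deg a=2i-2$ and $\deg b=2i-1$. We have $\beta b=a$, because $H_{2i-2}(\Omega T_i;\Z)=\pi_{2i-1}(T_i)=\Z_2$. For degree reasons $a$ and $b$ are primitive, hence so is $ab+ba$. But the homology in degree $4i-3$ is spanned by $ab$, which is not primitive. Thus $ab=ba$, and the ring is $\Z_2[a,b]$. The homology of the derivation $\beta$ is $\Z_2[b^2]$, and Lemma \ref{lemcrit}(1) applies.
\end{proof}

\begin{prop}\label{propgrass}
The space $\Omega X$ is elementary, and
\[
P_2(\Omega X)=[1,2,\dots,k-1]\,\ser{l-1,l,\dots,l+k-2}.
\]
The series $P_0(\Omega X)$ is obtained from this product by replacing each pair of factors $[2i-1,2i]$ with $[4i-1]$, and each pair of factors $\ser{2i-2,2i-1}$ with $\ser{4i-2}$.
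\end{prop}

\begin{proof}
It is classical that $\SO(k)$ is elementary and that its two series are given by the square brackets in the statement \cite{MT91}. By \eqref{eqgrass} it remains to consider $\Omega V_k$.

The manifold $V_k$ is an iterated bundle of the spheres $S^l,\dots,S^{l+k-1}$. Whenever both $S^{2i-1}$ and $S^{2i}$ occur, we combine them into one block $T_i$; each remaining sphere is a block by itself. Then $V_k$ is reached from a point through fibrations $V_{j'}\to V_j\to B$ whose bases $B$ are the blocks. Each $V_j$ that occurs is rationally the product of its blocks \cite{MT91}. Hence $P_0$ is multiplicative in the fibrations $\Omega V_{j'}\to\Omega V_j\to\Omega B$. By Lemma \ref{lemstiefel}, so is $P_2$.

These fibrations are principal with connected fiber. Their bases are elementary, by Lemma \ref{lemtangent} and because loop spaces of spheres have no torsion. We conclude by induction, using Lemma \ref{lemcrit}(3).
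\end{proof}

\section{Split real forms}\label{secsplit}

The remaining types are AI, G, EI, EV and EVIII. All of them are split.

\subsection{Type AI}

\begin{prop}\label{propai}
Let $X=\SU(n)/\SO(n)$. Then $\Omega X$ is elementary. The series $P_0(\Omega X)$ is $\ser{4,8,\dots,4m}$ if $n=2m+1$, and $\ser{4,8,\dots,4m-4}\ser{2m-1}$ if $n=2m$.
\end{prop}

\begin{proof}
Over a field of characteristic different from $2$, $H^*(X)$ is an exterior algebra on classes of degrees $4i+1$, $1\le i\le(n-1)/2$. When $n$ is even there is one more generator, of degree $n$ and square zero (see \cite{MT91}). Over $\Q$ this gives the stated series. For odd $p$ the $E_2$-term of the Eilenberg--Moore spectral sequence has the same series, so $P_p=P_0$.

By Bott \cite{Bot58}, $H_*(\Omega\SU(n);\Z_2)=\Z_2[z_1,\dots,z_{n-1}]$, where $z_i$ comes from the generator of $H_{2i}(\C P^{n-1};\Z_2)$. Thus $\delta z_{2i}=z_{2i-1}$ and $\delta z_{2i-1}=0$. The homology of $\delta$ is the polynomial ring on the $z_{2i}^2$, together with $z_{n-1}$ when $n$ is even. After halving degrees its series is $P_0(\Omega X)$. Now use Proposition \ref{propsplit} and Lemma \ref{lemcrit}(1).
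\end{proof}

\subsection{Exceptional types at odd primes}

For the other four types, $K$ has a simply connected double cover $\widetilde K$:
\[
\begin{array}{|c|c|c|c|c|}\hline
U&\widetilde K&\text{exponents of }U&\text{exponents of }K&\mathcal E\\ \hline
G_2&\SU(2)\times\SU(2)&1,5&1,1&\emptyset\\
E_6&\Sp(4)&1,4,5,7,8,11&1,3,5,7&5,7\\
E_7&\SU(8)&1,5,7,9,11,13,17&1,2,3,4,5,6,7&5,7\\
E_8&\Spin(16)&1,7,11,13,17,19,23,29&1,3,5,7,7,9,11,13&7,11,13\\ \hline
\end{array}
\]
Here $\mathcal E$ is the set of common exponents greater than $1$.

Fix an odd prime $p$, and put $A=H_*(\Omega U;\Z_p)$ and $B=H_*(\Omega\widetilde K;\Z_p)$. These Hopf algebras are commutative and cocommutative. Their ring structure is known; see \cite{Bot58} and \cite{Kan88}, and for the torsion primes \cite{HH97} and \cite{HHK97}. The ring $B$ is polynomial, with one generator of degree $2e$ for each exponent $e$ of $K$. Also
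\begin{equation}\label{eqA}
A=A_1\otimes\Z_p[g_e: e>1\text{ an exponent of }U],\qquad\deg g_e=2e,
\end{equation}
where
\[
A_1=\begin{cases}
\Z_p[g_1,g_p]/(g_1^p)&\text{if }(U,p)=(E_6,3),\ (E_7,3)\text{ or }(E_8,5),\\
\Z_3[g_1,g_3,g_9]/(g_1^3,g_3^3)&\text{if }(U,p)=(E_8,3),\\
\Z_p[g_1]&\text{otherwise.}
\end{cases}
\]
In all cases $A_1$ has series $\ser2$, and the generators of $A$ have distinct degrees.

We want to find the image of $B\to A$. For $U=E_6,E_7,E_8$ we detect generators by evaluating a Chern character on a small variety of loops. This use of Bott's generating varieties \cite{Bot58} is in the spirit of Clarke \cite{Cla74}. We choose a self-dual representation $\rho$ of $U$, with Dynkin index $c$, a subgroup $L\subset\widetilde K$ and a homomorphism $\lambda:S^1\to L$, as follows.
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
U&\rho&c&\rho|_{\widetilde K}&L&\lambda&V\\ \hline
E_6&27+27^*&12&2(\Lambda^2\C^8-1)&\Sp(4)&(1,0,0,0)&\C P^7\\
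E_7&56&12&\Lambda^2\C^8+\Lambda^6\C^8&\SU(8)&(7,-1,\dots,-1)&\C P^7\\
E_8&248&60&\Lambda^2\C^{16}+\Delta^+&\Spin(15)&(2,0,\dots,0)&Q^{13}\\ \hline
\end{array}
\]
Here $\Delta^+$ is a half-spin representation, and $\lambda$ is written in the standard coordinates $x_1,x_2,\dots$ of a maximal torus of $L$. The variety $V$ is the quotient of $L$ by the centralizer of $\lambda$, and $Q^{13}$ is the quadric of complex dimension $13$. Since $p$ is odd, $H^*(V;\Z_{(p)})$ has the basis $x^e$, $0\le e\le\dim_\C V$, where $x=x_1$. Define
\[
j:V\to\Omega\widetilde K\to\Omega U,\qquad j(h)(z)=h\lambda(z)h^{-1}\lambda(z)^{-1}.
\]

By Bott periodicity, the map $\Omega\rho$ defines a class $\xi$ in the reduced complex $K$-theory of $\Omega U$. Since $\Omega\rho$ is an $H$-map, the components $\ch_e\xi\in H^{2e}(\Omega U;\Q)$ are primitive. So they vanish unless $e$ is an exponent of $U$. They also vanish for even $e$, because $\rho$ is self-dual. By the definition of the Dynkin index, $\ch_1\xi=c\,\omega$ for a generator $\omega$ of $H^2(\Omega U;\Z)$.

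\begin{lema}\label{lemch}
Up to sign and a power of $2$, the class $j^*\ch\xi$ is equal to
\[
8\sinh x-\sinh2x=6x-\frac{x^5}5-\frac{x^7}{42}
\]
if $U=E_6$ or $E_7$, and to
\[
32\sinh x-2\sinh2x+64\tanh\frac x2=60x-\frac{x^7}{14}-\frac{x^{11}}{2640}+\frac{x^{13}}{39312}
\]
if $U=E_8$.
\end{lema}

\begin{proof}
The trivial bundle over $V$ with fiber $\rho$ splits into the subbundles $F_n$ on which $h\lambda(z)h^{-1}$ acts by $z^n$. Under Bott periodicity this family of loops corresponds to $\sum_n n[F_n]$. Hence, up to sign,
\[
j^*\ch\xi=\sum_{\eta}\eta(\lambda)\exp(\eta)=D_\lambda\chi .
\]
Here $\eta$ runs over the weights of $\rho|_L$, $\chi=\sum\exp(\eta)$ is the character, and $D_\lambda$ is the derivative in the direction $\lambda$.

The invariants of the Weyl group of $L$ of positive degree vanish in $H^*(V;\Q)$. So does the derivative of a product of two of them. Modulo such products we write $\chi=\mathrm{const}+\sum_i\varphi(x_i)$. Then $D_\lambda\chi$ equals $\varphi'(x)$, $8\varphi'(x)$ and $2\varphi'(x)$ in the three cases.

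If a representation of dimension $N$ has character $C(x_1,x_2,\dots)$, then the character of its exterior square is congruent to
\[
\mathrm{const}+N\,C(x_1,x_2,\dots)-\tfrac12C(2x_1,2x_2,\dots).
\]
The character of $\Delta^+$ on $\Spin(15)$ is $128\prod_i\cosh(x_i/2)$, which is congruent to $128+128\sum_i\log\cosh(x_i/2)$. Therefore we can take
\begin{align*}
\varphi(x)&=32\cosh x-2\cosh2x&&\text{for }E_6,\\
\varphi(x)&=16\cosh x-\cosh2x&&\text{for }E_7,\\
\varphi(x)&=32\cosh x-\cosh2x+128\log\cosh(x/2)&&\text{for }E_8 .
\end{align*}
It remains to differentiate and to expand up to degree $\dim_\C V$, using
\[
64\tanh\frac x2=32x-\frac{8x^3}3+\frac{4x^5}{15}-\frac{17x^7}{630}+\frac{31x^9}{11340}-\frac{691x^{11}}{2494800}+\frac{5461x^{13}}{194594400}-\cdots.\qedhere
\]
\end{proof}

We now show that the multiples of $\ch_e\xi$ which just clear these denominators on $V$ are already $p$-integral on $\Omega U$.

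\begin{lema}\label{lemprim}
For each $e\in\mathcal E$ there is a primitive class in $H^{2e}(\Omega U;\Z_p)$ whose image under $j^*$ is not zero.
\end{lema}

\begin{proof}
We work in the $p$-local $K$-theory of the $2e$-skeleton of $\Omega U$, which is a finite complex with cells of even dimension. On such a complex, the first nonzero component of a Chern character has coefficients in $\Z_{(p)}$ (Atiyah and Hirzebruch \cite{AH61}). In this range $\ch\xi=c\,\omega+\sum\ch_{e'}\xi$, where the sum is over $e'\in\mathcal E$ with $e'\le e$.

Let $a$ be a primitive root modulo $p^2$. The Adams operation $\psi^a$ multiplies $\ch_n$ by $a^n$. With all products taken over $e'\in\mathcal E$, $e'<e$, put
\[
\xi'=\prod(\psi^a-a^{e'})\,\xi,\qquad c'=c\prod(a-a^{e'}),\qquad u=\prod(a^e-a^{e'}).
\]
Then $\ch\xi'=c'\omega+u\ch_e\xi$.

The $p$-adic valuation of $a^m-1$ is $1+v_p(m)$ if $p-1$ divides $m$, and is $0$ otherwise. So, up to units of $\Z_{(p)}$, the number $a^m-1$ equals $3$, $15$, $63$, $33$ for $m=2$, $4$, $6$, $10$, whatever the odd prime $p$ is. Again up to units, we obtain
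\[
\begin{array}{|c|cc|ccc|}\hline
&\multicolumn{2}{c|}{E_6,\ E_7}&\multicolumn{3}{c|}{E_8}\\ \hline
e&5&7&7&11&13\\
c'&12&12\cdot15&60&60\cdot63&60\cdot63\cdot33\\
u&1&3&1&15&63\cdot3\\
eu&5&21&7&165&2457\\ \hline
\end{array}
\]
In every column, $c'/n\in\Z_{(p)}$ for $1\le n<e$. Let $\ell$ be the line bundle with first Chern class $\omega$. Then
\[
\xi''=\xi'-\sum_{n=1}^{e-1}(-1)^{n-1}\frac{c'}n(\ell-1)^n
\]
is a $p$-local class. The sum is a truncation of $c'\log\ell$, and $e$ is odd, so
\[
\ch\xi''=u\ch_e\xi+\frac{c'}e\,\omega^e .
\]
This class is concentrated in degree $2e$, so it is $p$-integral. Multiplying by $e$, we conclude that $eu\ch_e\xi$ lies in $H^{2e}(\Omega U;\Z_{(p)})$. It is primitive, since it is rationally primitive and $\Omega U$ has no torsion.

The denominators in Lemma \ref{lemch} are $5$, $42=2\cdot21$, $14=2\cdot7$, $2640=16\cdot165$ and $39312=16\cdot2457$. Hence $j^*(eu\ch_e\xi)$ is a unit multiple of $x^e$. The reduction of $eu\ch_e\xi$ modulo $p$ is the required class.
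\end{proof}

\begin{lema}\label{lemimage}
The generators in \eqref{eqA} can be chosen so that the image of $B\to A$ is $A'=A_1\otimes\Z_p[g_e:e\in\mathcal E]$.
\end{lema}

\begin{proof}
For $G_2$, the ring $B$ is generated in degree $2$. The map is onto in that degree, because $K$ contains the subgroup $\SU(2)$ of a long root.

Now let $U=E_6$, $E_7$ or $E_8$. A primitive cohomology class annihilates the decomposable elements of $A$. So, if a primitive class of degree $2e$ is not killed by $j^*$, then the image of $B$ contains $g_e$ modulo decomposables. For $e\in\mathcal E$ such a class is given by Lemma \ref{lemprim}. For a generator $g_e$ of $A_1$, the number $e$ is a power of $p$ and $e\le\dim_\C V$. Then $\omega^e$ is primitive modulo $p$. It is not killed by $j^*$, because $j^*\omega$ is a unit multiple of $x$ by Lemma \ref{lemch}.

For $E_7$ and $E_8$, the ring $A'$ is generated by all the elements of $A$ of degree at most $14$ and $26$, respectively. We have just seen that these lie in the image. Since $B$ is generated in the same range, its image is $A'$. For $E_6$, the generators of $B$ of degrees $2$ and $6$ map into $A_1$ and generate it. We take the images of the other two generators as $g_5$ and $g_7$.
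\end{proof}

\begin{prop}\label{propodd}
For every odd prime $p$ we have $P_p(\Omega X)=P_0(\Omega X)=R$, where $R$ is the series
\[
\begin{array}{llll}
[3]\ser{10}&\text{for }\mathrm G,\qquad&[5,7,9,13]\ser{18,22,26,34}&\text{for }\mathrm{EV},\\[2pt]
[7]\ser{8,16,22}&\text{for }\mathrm{EI},&[7,11,15,19]\ser{34,38,46,58}&\text{for }\mathrm{EVIII}.
\end{array}
\]
\end{prop}

\begin{proof}
Remove one copy of each element of $\{1\}\cup\mathcal E$ from the two lists of exponents. Call the remaining lists $\mathcal E_U$ and $\mathcal E_K$. Then
\[
R=\prod_{e\in\mathcal E_K}[2e+1]\prod_{e\in\mathcal E_U}\ser{2e}.
\]
By the homotopy sequence of $\Omega X\to K\to U$, the space $\Omega X$ has a rational homotopy class for each of these factors. It is rationally a product of Eilenberg--MacLane spaces, so $R\le P_0(\Omega X)$. Thus it suffices to prove that $P_p(\Omega X)\le R$.

The homotopy fiber $Y$ of $\widetilde K\to U$ is a double cover of $\Omega X$. By the transfer, $P_p(\Omega X)\le P_p(Y)$. The principal fibration $\Omega\widetilde K\to\Omega U\to Y$ gives a bar spectral sequence (see \cite{McC01})
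\[
\Tor^B(A,\Z_p)\Longrightarrow H_*(Y;\Z_p).
\]
Let $C$ be the Hopf kernel of the surjection $B\to A'$ of Lemma \ref{lemimage}. By Milnor and Moore \cite{MM65}, $A$ is free over $A'$, $B$ is free over $C$, and $A'=B\otimes_C\Z_p$. Hence, as graded vector spaces,
\[
\Tor^B(A,\Z_p)\cong(A\otimes_{A'}\Z_p)\otimes\Tor^C(\Z_p,\Z_p).
\]
The first factor has series $\prod_{e\in\mathcal E_U}\ser{2e}$.

The Hopf algebra $C$ lies in a polynomial ring, so it has no nilpotent elements. By Borel's structure theorem it is a polynomial ring. Its series is that of $B$ divided by that of $A'$, namely $\prod_{e\in\mathcal E_K}\ser{2e}$, and this determines the degrees of its generators. So the second factor is an exterior algebra with series $\prod_{e\in\mathcal E_K}[2e+1]$. Therefore $P_p(Y)\le R$.
\end{proof}

\subsection{Exceptional types at the prime two}

Kono and Kozima \cite{KK89} determined the rings $H_*(\Omega U;\Z_2)$ for the exceptional groups, together with the action of the Steenrod algebra. Writing $z_i$ for a generator of degree $2i$, the rings we need are
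\begin{align*}
G_2:&\quad\Lambda(z_1)\otimes\Z_2[z_2,z_5],\\
E_6:&\quad\Lambda(z_1)\otimes\Z_2[z_2,z_4,z_5,z_7,z_8,z_{11}],\\
E_7:&\quad\Lambda(z_1,z_2,z_4)\otimes\Z_2[z_5,z_7,z_8,z_9,z_{11},z_{13},z_{17}],\\
E_8:&\quad\Lambda(z_1,z_2,z_4,z_7)\otimes\Z_2[z_8,z_{11},z_{13},z_{14},z_{17},z_{19},z_{23},z_{29}].
\end{align*}
The generators can be chosen so that
\begin{gather*}
\delta z_2=z_1,\qquad\delta z_4=z_1z_2,\qquad\delta z_8=z_7+z_1z_2z_4,\qquad\delta z_{14}=z_{13},\\
\delta z_5=z_2^2,\qquad\delta z_{11}=z_5^2,\qquad\delta z_{17}=z_8^2,\qquad\delta z_{23}=z_{11}^2,\qquad\delta z_{29}=z_{14}^2,
\end{gather*}
and $\delta$ vanishes on the other generators. For $E_8$ one reads $z_5=0$.

\begin{prop}\label{propexc}
If $X$ is of type $\mathrm G$, $\mathrm{EI}$, $\mathrm{EV}$ or $\mathrm{EVIII}$, then $\Omega X$ is elementary.
\end{prop}

\begin{proof}
Give $z_i$ the degree $i$. By Propositions \ref{propsplit} and \ref{propodd} and Lemma \ref{lemcrit}(1), it suffices to show that the homology of $\delta$ has series $R$.

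We adjoin the generators one at a time. Let $D$ be a commutative differential algebra over $\Z_2$, and let $z$ be a new variable with $\delta z=y\in D$. As a complex, $D[z]=(D\oplus Dz)\otimes\Z_2[z^2]$, and $D\oplus Dz$ is the cone of multiplication by $y$. This gives two rules.
\begin{itemize}
\item[(a)] If $y$ is not a zero divisor in $H(D)$, then $H(D[z])=H(D)/(y)\otimes\Z_2[z^2]$.
\item[(b)] If $y^2=0$ and $H(D)=H'\otimes\Lambda(y)$, then $H(D[z])=H'\otimes\Lambda(yz)\otimes\Z_2[z^2]$.
\end{itemize}
If $z$ is an exterior generator, the factor $\Z_2[z^2]$ is omitted. Put $\zeta=z_1z_2z_4$.

\smallskip
\noindent\emph{Type} G. Start with $\Lambda(z_1)$. Adjoin $z_2$ by (b) and then $z_5$ by (a). The homology is $\Lambda(z_1z_2)\otimes\Z_2[z_5^2]$.

\smallskip
\noindent\emph{Type} EI. Continue from the previous case. Adjoin $z_4$ by (b), then the cycle $z_7$, and then $z_8$ and $z_{11}$ by (a). The homology is $\Lambda(\zeta)\otimes\Z_2[z_4^2,z_8^2,z_{11}^2]$.

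\smallskip
\noindent\emph{Type} EV. By (b), the homology of $\Lambda(z_1,z_2,z_4)$ is $\Lambda(\zeta)$. Adjoin the cycles $z_5,z_7,z_9,z_{13}$, and then $z_8,z_{11},z_{17}$ by (a). The homology is
\[
\Lambda(\zeta,z_5)\otimes\Z_2[z_9,z_{13},z_{11}^2,z_{17}^2].
\]

\noindent\emph{Type} EVIII. The exterior part has homology $\Lambda(\zeta,\zeta')$, where $\zeta'=z_7+\zeta$. Adjoin $z_8$ by (b), then the cycles $z_{11},z_{13},z_{19}$, and then $z_{14},z_{17},z_{23},z_{29}$ by (a). The homology is
\[
\Lambda(\zeta,z_{11},\zeta'z_8)\otimes\Z_2[z_{19},z_{17}^2,z_{23}^2,z_{29}^2].
\]

Since $\ser a=[a]\ser{2a}$, the series is $R$ in all four cases.
\end{proof}

\section{Integral homology}\label{sechom}

We have now gone through the whole classification. The series are collected in Table \ref{tabmain}. In its upper part $P_2=P_0$. For the spaces of Corollary \ref{cormult}, the entries are read off from the rational homotopy groups of $X$.

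\begin{table}[ht]
\centering
{\footnotesize
\renewcommand{\arraystretch}{1.45}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|c|c|}\hline
$X$&$P_0(\Omega X)$&$P_2(\Omega X)$\\ \hline
Group with exponents $e_i$&\multicolumn{2}{c|}{$\ser{2e_1,\dots,2e_l}$}\\
AII, $\SU(2n)/\Sp(n)$&\multicolumn{2}{c|}{$\ser{4,8,\dots,4n-4}$}\\
AIII, $\mathrm{Gr}_k(\C^{k+l})$&\multicolumn{2}{c|}{$\prod_{i=1}^k[2i-1]\ser{2l+2i-2}$}\\
CII, $\mathrm{Gr}_k(\mathbb H^{k+l})$&\multicolumn{2}{c|}{$\prod_{i=1}^k[4i-1]\ser{4l+4i-2}$}\\
DIII, $\SO(2n)/\mathrm U(n)$&\multicolumn{2}{c|}{$\prod_{i<n\text{ odd}}[2i-1]\prod_{n/2\le j<n}\ser{4j-2}$}\\
EIII&\multicolumn{2}{c|}{$[1,7]\ser{16,22}$}\\
EIV&\multicolumn{2}{c|}{$\ser{8,16}$}\\
EVII&\multicolumn{2}{c|}{$[1,9,17]\ser{18,26,34}$}\\
FII&\multicolumn{2}{c|}{$[7]\ser{22}$}\\ \hline
AI, $\SU(n)/\SO(n)$&see Proposition \ref{propai}&$\ser{1,2,\dots,n-1}$\\
BDI, $\widetilde{\mathrm{Gr}}_k(\mathbb R^{k+l})$&see Proposition \ref{propgrass}&$[1,\dots,k-1]\ser{l-1,\dots,l+k-2}$\\
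CI, $\Sp(n)/\mathrm U(n)$&$\prod_{i\le n\text{ odd}}[2i-1]\prod_{n/2<j\le n}\ser{4j-2}$&$\ser{1,3,\dots,2n-1}$\\
EI&$[7]\ser{8,16,22}$&$\ser{1,4,5,7,8,11}$\\
EII&$[3,5,7]\ser{14,16,22}$&$[1,2,5,7,11]\ser{10,14,16,22}$\\
EV&$[5,7,9,13]\ser{18,22,26,34}$&$\ser{1,5,7,9,11,13,17}$\\
EVI&$[3,7,11]\ser{22,26,34}$&$[1,2,7,11,17]\ser{16,22,26,34}$\\
EVIII&$[7,11,15,19]\ser{34,38,46,58}$&$\ser{1,7,11,13,17,19,23,29}$\\
EIX&$[3,11,19]\ser{38,46,58}$&$[1,2,11,19,29]\ser{28,38,46,58}$\\
FI&$[3,7]\ser{14,22}$&$\ser{1,5,7,11}$\\
G&$[3]\ser{10}$&$\ser{1,5}$\\ \hline
\end{tabular}}
\vspace{8pt}
\caption{Loop spaces of the irreducible symmetric spaces ($k\le l$)}
\label{tabmain}
\end{table}

\begin{teo}\label{teomain}
Let $X$ be a simply connected compact symmetric space. Then all the torsion of $H_*(\Omega X;\Z)$ has order two. We have $H_q(\Omega X;\Z)\cong\Z^{b_q}\oplus\Z_2^{\tau_q}$, where
\[
\sum_qb_qt^q=P_0(\Omega X),\qquad\sum_q\tau_qt^q=\frac{P_2(\Omega X)-P_0(\Omega X)}{1+t}.
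\]
The series $P_0(\Omega X)$ and $P_2(\Omega X)$ are the products, over the irreducible factors of $X$, of the series in Table \ref{tabmain}.
\end{teo}

\begin{proof}
By the K\"unneth formula we may assume that $X$ is irreducible. Then $\Omega X$ is elementary, by
\begin{itemize}
\item Corollary \ref{cormult} for Lie groups, AII, CII, EIV and FII;
\item Proposition \ref{propherm} for AIII, CI, DIII, EIII and EVII;
\item Proposition \ref{propquat} for EII, EVI, EIX and FI;
\item Proposition \ref{propgrass} for BDI;
\item Propositions \ref{propai} and \ref{propexc} for AI, EI, EV, EVIII and G.
\end{itemize}
The formula for $\tau_q$ follows from $\dim H_q(\Omega X;\Z_2)=b_q+\tau_q+\tau_{q-1}$.
\end{proof}

Since $\partial$ is divisible by $2$, we also obtain its normal form.

\begin{coro}
Every nonzero elementary divisor of the boundary operator on the Schubert cells of $\Omega X$ equals $2$. The rank of $\partial$ on the cells of dimension $q+1$ is $\tau_q$.
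\end{coro}

\begin{coro}
The group $H_*(\Omega X;\Z)$ is torsion free if and only if the positive restricted roots of $X$ of odd multiplicity are pairwise orthogonal.
\end{coro}

\begin{proof}
We may assume that $X$ is irreducible. There is no torsion if and only if $P_2=P_0$.

For the spaces in the upper part of Table \ref{tabmain}, the only roots that can have odd multiplicity are the longest roots of a system $C_k$ or $BC_k$. The positive ones are pairwise orthogonal.

In the lower part, $P_2=P_0$ only for the spheres and for BDI with $k=2$ and $l$ even. A sphere has a single positive root. In the second case the system is $B_2$, and its short roots have the even multiplicity $l-2$. Every other space in the lower part has either a subsystem $A_2$ of roots of multiplicity one, or a system $B_2$ with odd multiplicities.
\end{proof}

\noindent\textbf{Remark:} The theorem applies to any Riemannian symmetric space $X$. Indeed, the universal cover of $X$ is the product of a simply connected compact symmetric space $X'$ and a contractible space. Each component of $\Omega X$ is homotopy equivalent to $\Omega X'$.

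\medskip
\noindent\textbf{Example of $G_2$:} For $X=G_2/\SO(4)$ the theorem gives
\[
\sum_qb_qt^q=\frac{1+t^3}{1-t^{10}},\qquad
\sum_q\tau_qt^q=\frac1{1-t^{10}}\left(t+\frac{t^4}{1-t}\right).
\]
Hence, for $n\ge0$ and $0\le r\le9$,
\begin{itemize}
\item $H_{10n+r}(\Omega X;\Z)=\Z\oplus\Z_2^{\,n}$ if $r=0$ or $3$;
\item $H_{10n+r}(\Omega X;\Z)=\Z_2^{\,n}$ if $r=2$;
\item $H_{10n+r}(\Omega X;\Z)=\Z_2^{\,n+1}$ otherwise.
\end{itemize}

\medskip
\noindent\textbf{Example of $E_8$:} The group $E_8$ has torsion at the primes $2$, $3$ and $5$. For $X$ of type EVIII, the homology of $\Omega X$ has only summands $\Z$ and $\Z_2$. It begins as follows.
\[
\begin{array}{|c|ccccccccccccc|}\hline
q&1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
H_q&\Z_2&0&\Z_2&0&\Z_2&0&\Z\oplus\Z_2&\Z_2&\Z_2&\Z_2&\Z\oplus\Z_2&\Z_2^2&\Z_2^2\\ \hline
\end{array}
\]

\end{document}
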